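\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maindefinition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PSH}{\mathrm{PSH}(X,\omega)}
\newcommand{\E}{\mathcal E(X,\omega)}
\newcommand{\Hb}{\mathcal H_0}
\newcommand{\usc}{\operatorname{usc}}
\newcommand{\ddb}{i\partial\bar\partial}

\begin{document}
\title{Weak geodesic rays and the class $\mathcal E(X,\omega)$\\ via the comparison principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X,\omega)$ be a compact K\"ahler manifold. Darvas attached a weak geodesic ray to each $\omega$-psh function $\psi$, showed that this ray is constant exactly when $\psi\in\mathcal E(X,\omega)$, and deduced a description of $\mathcal E(X,\omega)$ by envelopes. We give one short proof of both theorems. Its main step is a volume estimate for a contact set, obtained from the comparison principle for bounded potentials.
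\end{abstract}

\section{Introduction and main results}

Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $n$ and volume $V=\int_X\omega^n$. We write $\PSH$ for the set of $\omega$-psh functions that are not identically $-\infty$, $\Hb$ for the bounded ones, and $\omega_u=\omega+\ddb u$.

By work of Semmes \cite{Se} and Donaldson \cite{Do}, geodesics of the Mabuchi metric on K\"ahler potentials solve a Monge--Amp\`ere equation, and this equation makes sense in $\Hb$. A curve $(\alpha,\beta)\ni t\mapsto u_t\in\Hb$ is a \emph{weak subgeodesic} if $u(s,x)=u_{\operatorname{Re}s}(x)$ is locally bounded and $\pi^*\omega$-psh on $\{\alpha<\operatorname{Re}s<\beta\}\times X$, where $\pi$ is the projection to $X$. It is a \emph{weak geodesic} if moreover
\[
(\pi^*\omega+\ddb u)^{n+1}=0,
\]
and a \emph{ray} is a weak geodesic defined on $(0,\infty)$.

The purpose of this note is to simplify the proof of the main theorem of Darvas's paper \cite{Da1}, which is Theorem \ref{T2} below, and of its application, Theorem \ref{T3}. The statement relies on a preliminary result of the same paper, which we also reprove.

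\begin{maintheorem}[Theorem \ref{slopes}]\label{T1}
Along a weak geodesic, the numbers
\[
m_u=\inf_X\frac{u_b-u_a}{b-a},\qquad M_u=\sup_X\frac{u_b-u_a}{b-a}
\]
do not depend on the choice of $a\neq b$.
\end{maintheorem}

\begin{maindefinition}[\cite{Da1}]
A weak geodesic is normalized if either it is constant or $(m_u,M_u)=(-1,0)$.
\end{maindefinition}

Fix $\phi\in\Hb$ and $\psi\in\PSH$ with $\psi\le\phi$. Let $\mathcal R(\phi,\psi)$ be the set of normalized rays $h$ such that, pointwise, $\lim_{t\to0}h_t=\phi$ and $\lim_{t\to\infty}h_t\ge\psi$. For $l>0$ let $u^l$ be the weak geodesic on $(0,l)$ from $\phi$ to $\max\{\phi-l,\psi\}$. With $AM$ denoting the Aubin--Mabuchi energy, put
\[
\psi_l=\max\{\psi,-l\},\qquad c_\psi=\lim_{l\to\infty}\frac{AM(\psi_l)}{l}.
\]
The existence of this limit will come out of the proof. The class $\E$ of Guedj and Zeriahi \cite{GZ07} consists of those $\psi$ for which $\int_{\{\psi>-l\}}\omega_{\psi_l}^n\to V$.

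\begin{maintheorem}[Theorems \ref{ray} and \ref{circle}]\label{T2}
The segments $u^l$ increase with $l$, and $v=v(\phi,\psi)=\usc(\lim_l u^l)$ is a weak geodesic ray with the following properties.
\begin{enumerate}
\item[(i)] $v_t=\usc(\lim_l u^l_t)$ for every $t>0$.
\item[(ii)] $v$ is the least element of $\mathcal R(\phi,\psi)$. Thus $v$ is constant if and only if the constant ray is the only element of $\mathcal R(\phi,\psi)$.
\item[(iii)] $AM(v_t)=AM(\phi)+c_\psi t$, and $v$ is constant if and only if $\psi\in\E$.
\end{enumerate}
\end{maintheorem}

For an usc function $f$, let $P(f)$ be the largest $\omega$-psh function below $f$, and let $P(f,g)=P(\min\{f,g\})$. Following Ross and Witt Nystr\"om \cite{RWN}, set
\[
P_{[\psi]}(\phi)=\usc\Big(\lim_{C\to\infty}P(\psi+C,\phi)\Big).
\]

\begin{maintheorem}[Theorem \ref{circle}]\label{T3}
Let $\phi\in\Hb$ and $\psi\in\PSH$. Then $P_{[\psi]}(\phi)=\phi$ if and only if $\psi\in\E$.
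\end{maintheorem}

In \cite{Da1} this is proved for continuous $\phi$. It was extended to $\phi\in\E$ in \cite{Da2}, and to big classes in \cite{DDL1}.

The difficulty of Theorem \ref{T2} lies in the last assertion of (iii). In \cite{Da1} it is obtained by computing $c_\psi$ in terms of mixed Monge--Amp\`ere masses and proving that $AM$ is strictly increasing. The latter fact can also be derived from the domination principle \cite{DDL3}. Theorem \ref{T3} then needs a separate argument, involving the Legendre transform of the ray, a theorem of \cite{RWN} on the support of the non-pluripolar measure of $P_{[\psi]}(\phi)$, and the domination principle in $\E$. The later approach to Theorem \ref{T3} in \cite{DDL2,DDL4} avoids geodesics. It keeps a support theorem, and adds the semicontinuity of non-pluripolar products and Witt Nystr\"om's monotonicity of masses \cite{WN} (short proofs of which are in \cite{Lu,DDP}).

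None of these ingredients is used here. We prove the two theorems together, through the implications
\[
\psi\in\E\ \Longrightarrow\ P_{[\psi]}(\phi)=\phi\ \Longrightarrow\ v\text{ is constant}\ \Longrightarrow\ c_\psi=0\ \Longrightarrow\ \psi\in\E .
\]
In this direction the last three arrows take a few lines each. The first follows from the estimate
\begin{equation}\label{key}
\int_{\{P(\psi+C,\phi)<\phi\}}\omega_\phi^n\ \le\ \int_{\{\psi\le -C\}}\omega_{\psi_C}^n\qquad(\phi\le0,\ C>0).
\end{equation}
To prove it, we approximate the obstacle by continuous functions and apply the comparison principle \emph{before} passing to the limit. The limit then involves only a decreasing sequence of sets and one fixed measure. In particular, we never form the Monge--Amp\`ere measure of an unbounded function.

Several ideas are borrowed. Dividing the mass of an envelope between two contact sets goes back to the partition formula of \cite[Proposition 2.2]{Da2}, and for bounded $\psi$ the estimate \eqref{key} also follows from one-sided versions of that formula, such as \cite[Lemma 2.5]{GL}. Replacing $\phi$ by $\lambda\phi$ to gain positivity is the usual device in proofs of the domination principle; see \cite[Corollary 2.5]{BEGZ}. Section \ref{sec:ray} follows \cite{Da1} with minor shortcuts. The barrier for the second arrow is adapted from \cite[Proposition 5.1]{Da1}, and the last arrow uses the trivial half of \cite[Proposition 2.8]{BEGZ}, as does \cite{Da1}. Our contribution is the direct proof of \eqref{key}, the arrangement of the argument in a circle, and a shorter proof of Theorem \ref{T1}.

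\section{Preliminaries}

This section lists everything that we take from the literature.

\subsection{Bounded potentials and envelopes}\label{sec:BT}

A textbook reference for the following facts is \cite{GZ17}. For $u,w\in\Hb$, the measures $\omega_u^j\wedge\omega_w^{n-j}$ are positive and have mass $V$. They are \emph{local}: $\omega^n_{\max\{u,w\}}=\omega_u^n$ on $\{u>w\}$ \cite{BT87}. The \emph{comparison principle} \cite[Theorem 1.5]{GZ07} says that $\int_{\{u<w\}}\omega_w^n\le\int_{\{u<w\}}\omega_u^n$. Taking complements, we get
\begin{equation}\label{comp}
\int_{\{u\ge w\}}\omega_u^n\le\int_{\{u\ge w\}}\omega_w^n .
\end{equation}

The limit of a locally bounded increasing sequence of psh functions agrees a.e.\ with its usc regularization, which is psh. By the \emph{convergence theorem} of Bedford and Taylor \cite{BT82}, the currents $w^0\,\ddb w^1\wedge\dots\wedge\ddb w^k$ are weakly continuous along such sequences.

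If $f$ is usc and lies above some element of $\PSH$, the supremum $P(f)$ of all such elements is $\omega$-psh, because its regularization is still below $f$. When $f$ is continuous, $P(f)\in\Hb$, and classical balayage \cite[Proposition 9.1, Corollary 9.2]{BT82} gives
\begin{equation}\label{bal}
\omega_{P(f)}^n\big(\{P(f)<f\}\big)=0 .
\end{equation}
(On a small ball in this open set, solving the homogeneous Dirichlet problem produces a competitor above $P(f)$, which must be $P(f)$ itself.)

It is immediate from the definition that $P_{[\psi]}(\phi)\le\phi$, and that $P_{[\psi]}(\phi)$ is unchanged when a constant is added to $\psi$. It is also increasing in $\phi$, and $P_{[\psi]}(\phi+c)=P_{[\psi]}(\phi)+c$. Hence
\begin{equation}\label{Plip}
P_{[\psi]}(\phi')\le P_{[\psi]}(\phi)+\sup_X|\phi'-\phi|,\qquad \phi,\phi'\in\Hb .
\end{equation}

\subsection{Weak geodesic segments}

Any two elements of $\Hb$ are joined by a weak geodesic on a given bounded interval, with boundary values attained uniformly \cite[Section 2]{Be}. We use the \emph{maximum principle} \cite[Theorem 6.4]{Bl} in the following form. Let $u$ be a weak geodesic and $w$ a weak subgeodesic on $(a,b)$, both with uniform boundary values. If $w_a\le u_a$ and $w_b\le u_b$, then $w\le u$.

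A weak subgeodesic is convex in $t$ and locally bounded, so on compact subintervals it is Lipschitz in $t$, uniformly on $X$. The maximum principle therefore applies on every compact subinterval.

\subsection{The Aubin--Mabuchi energy}

For $u\in\Hb$ one sets
\[
AM(u)=\frac1{n+1}\sum_{j=0}^n\int_Xu\;\omega_u^j\wedge\omega^{n-j}.
\]
The standard identity $AM(u)-AM(w)=\frac1{n+1}\sum_j\int_X(u-w)\,\omega_u^j\wedge\omega_w^{n-j}$ \cite{GZ17} gives
\begin{equation}\label{AMlip}
|AM(u)-AM(w)|\le V\sup_X|u-w| .
\end{equation}
Along a weak geodesic, $t\mapsto AM(u_t)$ is affine \cite[Proposition 6.2]{BBGZ}.

\subsection{The class $\mathcal E(X,\omega)$}

For $\psi\in\PSH$ and $C>0$, let
\[
\delta_\psi(C)=\int_{\{\psi\le-C\}}\omega_{\psi_C}^n=V-\int_{\{\psi>-C\}}\omega_{\psi_C}^n .
\]
By definition, $\psi\in\E$ if and only if $\delta_\psi(C)\to0$ as $C\to\infty$. This condition is unaffected by adding a constant to $\psi$. For $l\ge C$, the measures $\omega_{\psi_l}^n$ and $\omega_{\psi_C}^n$ have the same mass, and they agree on $\{\psi>-C\}$ by locality. Thus
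\begin{equation}\label{delta}
\int_{\{\psi\le-C\}}\omega_{\psi_l}^n=\delta_\psi(C),\qquad l\ge C .
\end{equation}

\section{The extreme slopes of a weak geodesic}

\begin{theorem}\label{slopes}
Let $u$ be a weak geodesic on $(\alpha,\beta)$. The infimum and the supremum over $X$ of $(u_b-u_a)/(b-a)$ are independent of $a<b$ in $(\alpha,\beta)$.
\end{theorem}

\begin{proof}
Fix $a<b$ and let $m$ be the infimum. By the maximum principle, $u_t\ge u_a+m(t-a)$ on $[a,b]$. So for each $x$, the convex function $t\mapsto u_t(x)-mt$ attains its minimum over $[a,b]$ at $a$, and is therefore nondecreasing there. For $a\le c<d\le b$ this gives
\[
0\le u_d-u_c-m(d-c)\le u_b-u_a-m(b-a).
\]
The right side has infimum $0$ over $X$, so the infimum associated with $[c,d]$ is also $m$. Any two compact subintervals lie in a third, which proves the first claim. The second follows by reversing time.
\end{proof}

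In particular $m_u(b-a)\le u_b-u_a\le M_u(b-a)$ for $a<b$. Hence $u$ has uniform boundary values at finite endpoints, and these endpoints may be used to compute $m_u$ and $M_u$.

\section{Construction of the ray}\label{sec:ray}

In this section $\phi\in\Hb$ and $\psi\in\PSH$ satisfy $\psi\le\phi$. We prove all of Theorem \ref{T2} except its last assertion.

\begin{theorem}\label{ray}
The segments $u^l$ increase with $l$, and $v=\usc(\lim_lu^l)$ is a weak geodesic ray satisfying (i) and (ii) of Theorem \ref{T2}. The limit $c_\psi$ exists and is finite, and $AM(v_t)=AM(\phi)+c_\psi t$.
\end{theorem}

We divide the proof into three lemmas. The curve $\gamma_t=\max\{\phi-t,\psi\}$ is a weak subgeodesic with $\gamma_0=\phi$, and the constant curve $\phi$ is a weak geodesic. The maximum principle gives
\begin{equation}\label{sandwich}
\gamma_t\le u^l_t\le\phi,\qquad 0\le t\le l.
\end{equation}
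It also shows that, for every weak geodesic $h$ on $(0,l)$,
\begin{equation}\label{least}
h_0=\phi\ \text{ and }\ h_l\ge\gamma_l\quad\Longrightarrow\quad h\ge u^l .
\end{equation}

\begin{lemma}
The family $u^l$ is increasing, $v$ is a weak geodesic ray, and $v_t=\usc(\lim_lu^l_t)$.
\end{lemma}

\begin{proof}
For $k>l$, \eqref{sandwich} allows us to take $h=u^k$ in \eqref{least}, so $u^k\ge u^l$. The family is locally bounded, so $v$ is a weak geodesic by the convergence theorem. Since $-l\le\gamma_l-\phi\le0$, Theorem \ref{slopes} shows that each $u^l$ is $1$-Lipschitz in $t$. So is $\lim_lu^l$, and regularizing it in $(t,x)$ is therefore the same as regularizing it in $x$.
\end{proof}

\begin{lemma}
The ray $v$ is the least element of $\mathcal R(\phi,\psi)$.
\end{lemma}

\begin{proof}
A ray $h\in\mathcal R(\phi,\psi)$ has $-1\le m_h\le M_h\le0$, so $\gamma_l\le h_l\le\phi$ for all $l$. By \eqref{least} and the upper semicontinuity of $h$, we get $v\le h\le\phi$.

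From \eqref{sandwich} we have $\gamma_t\le v_t\le\phi$. Thus $v_0=\phi$, $v_t\ge\psi$ and $m_v\ge-1$. Moreover $\sup_X(\psi-\phi)\le tM_v\le0$ for all $t>0$, so $M_v=0$. If $m_v=0$, then $v$ is constant. Otherwise $h_t=v_{t/|m_v|}$ belongs to $\mathcal R(\phi,\psi)$. Then $v\le h$ and $v_0=h_0$ force $m_v\le m_h=-1$. In both cases $v$ is normalized, and so $v\in\mathcal R(\phi,\psi)$.
\end{proof}

Since $v\le h\le\phi$ for all $h\in\mathcal R(\phi,\psi)$, the second sentence of (ii) follows as well.

\begin{lemma}
The limit $c_\psi$ exists and is finite, and $AM(v_t)=AM(\phi)+c_\psi t$.
\end{lemma}

\begin{proof}
The energy is affine along $u^l$, and continuous at the endpoints by \eqref{AMlip}. Hence
\[
AM(u^l_t)=AM(\phi)+\frac tl\big(AM(\gamma_l)-AM(\phi)\big).
\]
As $l\to\infty$, $u^l_t$ increases a.e.\ to $v_t$, so the left side tends to $AM(v_t)$. Finally $|\gamma_l-\psi_l|\le\sup_X|\phi|$, so $AM(\gamma_l)-AM(\psi_l)$ is bounded by \eqref{AMlip}.
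\end{proof}

\section{Contact sets and the class $\mathcal E(X,\omega)$}

We begin with the estimate \eqref{key}.

\begin{proposition}\label{contact}
If $\phi\in\Hb$, $\phi\le0$, $\psi\in\PSH$ and $C>0$, then
\[
\int_{\{P(\psi+C,\phi)<\phi\}}\omega_\phi^n\le\delta_\psi(C).
\]
\end{proposition}

\begin{proof}
Choose continuous functions $f_j\le0$ decreasing to the usc function $f=\min\{\psi+C,\phi\}$, and let $p_j=P(f_j)\in\Hb$. The decreasing limit of the $p_j$ is $\omega$-psh and lies between $P(f)$ and $f$, so it equals $P(f)$.

Fix $j$, and take $l\ge C$ so large that $p_j\ge C-l$. By \eqref{bal}, the measure $\omega_{p_j}^n$ is carried by $\{p_j=f_j\}$. At each point of this set $p_j\ge\phi$ or $p_j\ge\psi+C$, and in the second case $p_j\ge\psi_l+C$. Applying \eqref{comp} twice, we find
\[
V\le\int_{\{p_j\ge\phi\}}\omega_{p_j}^n+\int_{\{p_j\ge\psi_l+C\}}\omega_{p_j}^n
\le\int_{\{p_j\ge\phi\}}\omega_\phi^n+\int_{\{p_j\ge\psi_l+C\}}\omega_{\psi_l}^n .
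\]
Since $p_j\le0$, the last domain of integration lies in $\{\psi\le-C\}$. By \eqref{delta},
\[
V\le\int_{\{p_j\ge\phi\}}\omega_\phi^n+\delta_\psi(C).
\]
As $j\to\infty$ the sets $\{p_j\ge\phi\}$ decrease to $\{P(f)\ge\phi\}$, and the estimate follows.
\end{proof}

The next result completes the proof of Theorem \ref{T2}. It also contains Theorem \ref{T3}, where we may arrange $\psi\le\phi$ by subtracting a constant from $\psi$.

\begin{theorem}\label{circle}
For $\phi\in\Hb$ and $\psi\in\PSH$ with $\psi\le\phi$, the following are equivalent:
\[
\textup{(a)}\ \psi\in\E;\quad
\textup{(b)}\ P_{[\psi]}(\phi)=\phi;\quad
\textup{(c)}\ v(\phi,\psi)\text{ is constant};\quad
\textup{(d)}\ c_\psi=0 .
\]
\end{theorem}

\begin{proof}
Adding the same constant to $\phi$ and $\psi$ changes none of the conditions, so we assume $\psi\le\phi\le0$.

(a)$\Rightarrow$(b). For $0<\lambda<1$ we have $\lambda\phi\in\Hb$ and $\omega_{\lambda\phi}^n\ge(1-\lambda)^n\omega^n$. Since $P_{[\psi]}(\lambda\phi)\ge P(\psi+C,\lambda\phi)$, Proposition \ref{contact} gives
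\[
(1-\lambda)^n\int_{\{P_{[\psi]}(\lambda\phi)<\lambda\phi\}}\omega^n\le\delta_\psi(C)
\]
for every $C>0$. The right side tends to $0$ as $C\to\infty$. So the $\omega$-psh functions $P_{[\psi]}(\lambda\phi)$ and $\lambda\phi$ agree a.e., hence everywhere. Let $\lambda\to1$ and use \eqref{Plip}.

(b)$\Rightarrow$(c). Let $C>0$ and $w=P(\psi+C,\phi)$. The weak subgeodesic $t\mapsto\max\{w,\phi-l\}-Ct/l$ lies below $\phi$ at $t=0$ and below $\gamma_l$ at $t=l$. By the maximum principle, $u^l_t\ge w-Ct/l$. Letting $l\to\infty$, then $C\to\infty$, and regularizing, we get $P_{[\psi]}(\phi)\le v_t\le\phi$.

(c)$\Rightarrow$(d). This follows from $AM(v_t)=AM(\phi)+c_\psi t$.

(d)$\Rightarrow$(a). As $\psi_l\le0$, every term in the definition of $AM(\psi_l)$ is nonpositive. Keeping only the last one gives
\[
(n+1)AM(\psi_l)\le\int_X\psi_l\,\omega_{\psi_l}^n\le-l\,\delta_\psi(l).
\]
Divide by $l$. If $c_\psi=0$, then $\delta_\psi(l)\to0$.
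\end{proof}

\begin{remark}
If only Theorem \ref{T3} is wanted, geodesics can be avoided entirely. The proof of (a)$\Rightarrow$(b) did not use them, and the converse follows from a quantitative form of the argument for \cite[Proposition 1.6]{GZ07}.

Assume (b), and add constants so that $\psi\le0\le\phi$. For $C>0$ let $w=P(\psi+C,\phi)$ and $w_l=\max\{w,-l\}$. For $l\ge2C+2$, the function $g=w_l+l/2-C$ satisfies
\[
\{\psi\le-l\}\subset\{\psi_l/2\ge g\}\subset\{w\le-1\}.
\]
Using $\omega_{\psi_l}^n\le2^n\omega_{\psi_l/2}^n$, then \eqref{comp} and \eqref{delta}, we obtain
\[
2^{-n}\delta_\psi(l)\le\int_{\{\psi_l/2\ge g\}}\omega_{w_l}^n\le\delta_w(1)\le\int_X(\phi-w_1)\,\omega_{w_1}^n .
\]
As $C\to\infty$, $w_1$ increases a.e.\ to $\phi$, so the right side tends to $0$ by the convergence theorem. Hence $\psi\in\E$.
\end{remark}

\end{document}
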